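\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Pal}{\operatorname{Pal}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\rev}{\widetilde}

\title{Asymptotic enumeration of finite episturmian\\ and epichristoffel words}
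\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over two letters, the Christoffel words and the central words of a given length
are counted by Euler's function. In this paper, we find the corresponding
asymptotic laws over three letters. For almost all $n$, the number of ternary
\emph{epichristoffel} words of length $n$ is asymptotic to a constant times
$n^{\beta-1}\prod(1-\ell^{-2})$, where $\ell$ runs over the odd primes dividing
$n$ and $2.430<\beta<2.477$ is the Markoff--Hurwitz exponent. This gives an
asymptotic answer to a question of Paquin, and it also counts the points of
denominator $n$ on the Rauzy gasket. Similarly, we evaluate the generalized Euler
function of Mignosi and Zamboni on three letters for almost all $n$. Over any
finite alphabet, we obtain an asymptotic formula for the number of \emph{finite
episturmian} words of length $n$.
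\end{abstract}

\section{Introduction}

The \emph{episturmian words} of Droubay, Justin, and Pirillo \cite{DJP} carry much
of the theory of Sturmian words over to larger alphabets, and they contain the
sequences of Arnoux and Rauzy \cite{AR}. One part of the binary theory that has
resisted this extension is enumeration. Over two letters, there are $\varphi(n)$
Christoffel words of length $n\ge2$ and $\varphi(n+2)$ central words of length $n$,
where $\varphi$ is Euler's function (see \cite{dLM}). Moreover, the number of
finite Sturmian words of length $n$ is asymptotic to $n^3/\pi^2$ \cite{Mig}.

Each of these three families has an analogue over $k$ letters. Mignosi and Zamboni
\cite{MZ} expressed the number $E_k(n)$ of finite episturmian words of length $n$
in terms of a generalized Euler function $b_k$, which counts the $k$-letter central
words. This function is evaluated by running a multidimensional Euclidean
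algorithm, and we know of no earlier asymptotic formula for $b_k$ or $E_k$ when
$k\ge3$. Paquin \cite{Paq} introduced \emph{epichristoffel words}, characterized
their vectors of letter counts, and asked for a formula for the number of such
words of a given length. More recently, Krishnamoorthy, Thamburaj, and Thomas
\cite{KTT} arranged epichristoffel words in trees in order to study which lengths
occur.

In this paper, we solve these counting problems asymptotically over three letters.
Let $L(n)$ be the number of ternary epichristoffel words of length $n$, and let
$\ell$ always denote a prime. We prove that there are constants $c,c'>0$ such that
\begin{equation}\label{eq:intro}
 L(n)\sim c\,n^{\beta-1}\!\!\prod_{\ell\mid n,\ \ell>2}\!\Bigl(1-\frac1{\ell^2}\Bigr),
 \qquad
 b_3(n)\sim c'\bigl(2-(-1)^n\bigr)\,n^{\beta-1}\!\!\prod_{\ell\mid 2n+3}\!\Bigl(1-\frac1{\ell^2}\Bigr)
\end{equation}
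for \emph{almost all} $n$, that is, as $n\to\infty$ outside a set of natural
density zero. These formulas take the place of
$\varphi(n)=n\prod_{\ell\mid n}(1-1/\ell)$. Here $\beta=\beta_3$, where $\beta_k$
is Baragar's exponent \cite{Bar} for the growth of the integer solutions of the
Markoff--Hurwitz equation in $k+1$ variables. For every $k$, we also show that
$E_k(n)$ is asymptotic to a constant times $n^{\beta_k+1}$, with no exceptional
set.

The closest earlier result is a theorem of Gamburd, Magee, and Ronan \cite{GMR},
which counts the vectors of bounded size in the orbits of a certain linear
semigroup. Desubstitution identifies our words with such vectors, and the formula
for $E_k(n)$ is then a short deduction from \cite{GMR} and \cite{MZ}. However,
this only gives sums over all lengths up to a bound. It says nothing about an
individual length, and the main work of the paper is the proof of
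\eqref{eq:intro}. We use the circle method, with bilinear estimates of the kind
introduced by Bourgain and Kontorovich \cite{BK} for Zaremba's conjecture. As in
Frolenkov and Kan \cite{FK}, the point at which a matrix product is cut depends on
the frequency. Those papers count a specially constructed set of products in
$\mathrm{GL}_2(\ZZ)$, which suffices to show that many integers are represented.
An asymptotic formula requires us to keep almost all products, including those
with long unipotent blocks. These blocks also let us treat the major arcs without
a spectral gap.

The plan is the following. Section 2 fixes the terminology and translates the
counting problems into questions about matrices. In Section 3, we count finite
episturmian words. Section 4 studies the distribution of ternary directive words
in narrow cones and in residue classes. Finally, in Section 5, we prove the main
theorem, of which the two formulas in \eqref{eq:intro} are corollaries.

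\section{Preliminaries}

\subsection{Words and morphisms}

Let $\cA=\{1,\dots,k\}$ with $k\ge2$. We write $|w|$ for the length of a word
$w\in\cA^*$ and $\rev w$ for its reversal. The \emph{Parikh vector} of $w$ lists
the numbers of occurrences of the letters in $w$. A \emph{run} of $w$ is a maximal
block of equal letters. A factorization $w=w_1\cdots w_m$, in which empty factors
are allowed, is \emph{clean} if it splits no run of $w$.

For a vector $v$, let $|v|$ be the sum of the absolute values of its coordinates.
The standard basis vectors are $\be_a$, and $\one=(1,\dots,1)$. An integer vector
is \emph{primitive} if its coordinates have greatest common divisor $1$.

For $a\in\cA$, the morphism $\psi_a$ fixes $a$ and sends every other letter $x$ to
$ax$. Its action on Parikh vectors is given by the matrix
\[
 M_a=I+\be_a(\one-\be_a)^\top ,
\]
which replaces the $a$-th coordinate of a vector by the sum of all the coordinates.
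It has determinant $1$, and $M_a^j=I+j(M_a-I)$. For a \emph{directive word}
$w=x_1\cdots x_m$, we put
\[
 \mu_w=\psi_{x_1}\cdots\psi_{x_m},\qquad M_w=M_{x_1}\cdots M_{x_m}.
\]

\subsection{Episturmian and epichristoffel words}

An infinite word is \emph{episturmian} if its set of factors is closed under
reversal and contains at most one right special factor of each length. Factors of
such words are called \emph{finite episturmian}, and $E_k(n)$ denotes the number of
those of length $n$ over $\cA$. They coincide with the finite Arnoux--Rauzy words
counted in \cite{MZ} (see \cite[Section 3]{GJP}).

The iterated palindromic closure $\Pal$ is an injective map on $\cA^*$. It fixes
the empty word and satisfies
\begin{equation}\label{eq:justin}
 \Pal(aw)=\psi_a(\Pal(w))\,a
\end{equation}
(see \cite{DJP,JP}). We call the words $\Pal(w)$ \emph{central}. They are the
palindromic prefixes of standard episturmian words, or equivalently the bispecial
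factors of Arnoux--Rauzy sequences. Let $b_k(n)$ be the number of central words of
length $n$. The formula of Mignosi and Zamboni \cite{MZ} reads
\begin{equation}\label{eq:MZ}
 E_k(n)=k+k(k-1)(n-1)+(k-1)^2\sum_{i=1}^{n-2}(n-1-i)\,b_k(i)\qquad(n\ge1).
\end{equation}

The \emph{episturmian morphisms} are generated by the permutations of $\cA$, the
$\psi_a$, and the morphisms $\overline\psi_a$ that fix $a$ and send $x\ne a$ to
$xa$.

\begin{defn}[\cite{Paq}]
An \emph{epichristoffel word} is a Lyndon word that is conjugate to the image of a
letter under an episturmian morphism. For $k=3$, the number of epichristoffel words
of length $n$ is denoted by $L(n)$.
\end{defn}

\noindent\textbf{Notation:} From now on, $y$ is either the vector $\one$ or, when
$k=3$, the vector $\bz=(0,1,1)$. We put
\[
 s_y(w)=|M_wy|,\qquad r_y(n)=\#\{w\in\cA^*: s_y(w)=n\}.
\]

\begin{lem}\label{lem:dict}
\begin{enumerate}[\rm(i)]
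\item The map $w\mapsto M_wy$ is injective.
\item For all $n\ge0$, we have $b_k(n)=r_\one((k-1)n+k)$.
\item For $k=3$ and $n\ge2$, we have $L(n)=3r_\bz(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If a non-negative vector $v$ has at least two positive coordinates, then so
does $M_av$, and its $a$-th coordinate is strictly larger than all the others. The
vector $y$ has no strictly largest coordinate. Thus $M_wy$ tells us whether $w$ is
empty and, if not, what its first letter is. We cancel this letter and continue.

(ii) Let $x(w)$ be the Parikh vector of $\Pal(w)$. By \eqref{eq:justin},
$x(aw)=M_ax(w)+\be_a$. Since $M_a\one=\one+(k-1)\be_a$, induction gives
$M_w\one=(k-1)x(w)+\one$.

(iii) The words $\psi_a(u)$ and $\overline\psi_a(u)$ are conjugate, morphisms
preserve conjugacy, and permutations can be moved to the right in any composition.
Hence an epichristoffel word of length at least $2$ is conjugate to some
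$\mu_{wb}(a)=\mu_w(ba)$ with $b\ne a$. The conjugacy class of $\mu_w(ba)$ depends
only on $w$ and $\{a,b\}$. Its Parikh vector $M_w(\be_a+\be_b)$ is primitive, so
the class contains exactly one Lyndon word. By the argument in (i), this vector
determines $w$ and $\{a,b\}$. By symmetry, each of the three pairs $\{a,b\}$
contributes $r_\bz(n)$ classes of length $n$.
\end{proof}

\subsection{The Markoff--Hurwitz exponent}

Baragar \cite{Bar} showed that the number of integer solutions of size at most $R$
of the equation $x_0^2+\dots+x_k^2=a\,x_0\cdots x_k$ is $(\log R)^{\beta_k+o(1)}$,
provided that there is a non-zero solution. The exponent depends only on $k$. It
satisfies $\beta_k\ge\beta_2=2$, and
\begin{equation}\label{eq:beta}
 2.430<\beta_3<2.477,\qquad 2.730<\beta_4<2.798
\end{equation}
(see \cite{Bar,GMR}, where $\beta_k$ is written $\beta(k+1)$). We shall use the
following result.

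\begin{thm}[Gamburd, Magee, and Ronan]\label{thm:GMR}
There is a positive bounded function $h$ on the non-zero vectors of $\RR_{\ge0}^k$
with the following property. If $v_a$ is a largest coordinate of $v$, then the
number of words $w$ not ending in $a$ such that $|M_wv|\le X$ is
\[
 (1+o(1))\,h(v)\,(X/|v|)^{\beta_k}
\]
as $X/|v|\to\infty$, uniformly in $v$.
\end{thm}

\noindent\textit{Note.} This is the linear counting theorem of \cite{GMR}
(Theorem 13 in the arXiv version). There, $v$ is sorted and $|v|$ is appended as an
extra coordinate. The generator $\gamma_j$ then acts as $M_b$, where $b$ is the
letter in the $j$-th sorted position. The monoid $\Gamma'\cup\{e\}$ of that paper
consists of the products that do not first act on the largest coordinate.

\section{The number of finite episturmian words}

We first remove the restriction on the last letter.

\begin{prop}\label{prop:count}
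There is a constant $c_y>0$ such that $\#\{w:s_y(w)\le X\}\sim c_yX^{\beta_k}$.
\end{prop}

\begin{proof}
Let $y_a$ be a largest coordinate of $y$, and put $y^{(j)}=M_a^jy$. The $a$-th
coordinate of $y^{(j)}$ is also a largest one, and $|y^{(j)}|\ge j+2$. Every word
is uniquely of the form $wa^j$, where $j\ge0$ and $w$ does not end in $a$. For each
$j$, Theorem \ref{thm:GMR} gives an asymptotic formula for the number of such $w$
with $|M_wy^{(j)}|\le X$. It also bounds this number by
$O((X/|y^{(j)}|)^{\beta_k})$, uniformly in $j$ and $X$. Dominated convergence gives
the result, with $c_y=\sum_j h(y^{(j)})|y^{(j)}|^{-\beta_k}$.
\end{proof}

\begin{thm}\label{thm:E}
For every $k\ge2$, there is a constant $C_k>0$ such that
\[
 \sum_{i\le n}b_k(i)\sim C_k\,n^{\beta_k}
 \qquad\text{and}\qquad
 E_k(n)\sim\frac{(k-1)^2C_k}{\beta_k+1}\,n^{\beta_k+1}.
\]
\end{thm}

\begin{proof}
The first formula follows from Lemma \ref{lem:dict}(ii) and Proposition
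\ref{prop:count}, with $C_k=(k-1)^{\beta_k}c_\one$. For the second, observe that
the sum in \eqref{eq:MZ} equals $\sum_{j=1}^{n-2}\sum_{i=1}^{j}b_k(i)$.
\end{proof}

\begin{example}
For $k=2$ we have $C_2=3/\pi^2$, and we recover $E_2(n)\sim n^3/\pi^2$. For $k=3$,
the values $b_3(1),\dots,b_3(7)$ are $3,3,9,3,15,9,21$, and $E_3(1),\dots,E_3(6)$
are $3,9,27,57,123,201$. By \eqref{eq:beta}, $E_3(n)$ grows like a non-integral
power of $n$, with exponent between $3.430$ and $3.477$.
\end{example}

\section{Ternary directive words}

In the rest of the paper, $k=3$ and $\beta=\beta_3$. We write
\[
 v(w)=M_w\one,\qquad p(w)=M_w^\top\one,\qquad s(w)=s_\one(w)=|v(w)|=|p(w)|,
\]
and we call $s(w)$ the \emph{weight} of $w$. The vectors $v(w)$ and $p(w)$ are
positive and primitive, and
\begin{equation}\label{eq:bilinear}
 s_y(uw)=\langle p(u),M_wy\rangle .
\end{equation}
For a run, $s(a^j)=2j+3$. Proposition \ref{prop:count} and partial summation give,
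for all $X>0$,
\begin{equation}\label{eq:upper}
 \#\{w:s(w)\le X\}\ll X^\beta,\qquad \sum_{s(w)\le X}\frac1{s(w)}\ll X^{\beta-1}.
\end{equation}

\subsection{Weights and directions}

\begin{lem}\label{lem:weight}
For all words $u$ and $w$, the following properties hold.
\begin{enumerate}[\rm(i)]
\item $v(\rev u)=(\one\one^\top-2I)\,p(u)$. In particular, $s(\rev u)=s(u)$, and
$p(u)$ determines $u$.
\item $s(u)/2\le s_y(u)\le s(u)$.
\item $\max(s(u),s(w))\le s(uw)\le s(u)s(w)$. If the factorization $uw$ is clean,
then also $s(uw)\ge s(u)s(w)/8$.
\item The Euclidean distance from $v(u)$ to the line $\RR\,v(uw)$ is at most $5$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Q=\one\one^\top-I$. The matrix $QM_a=Q+(\one-\be_a)(\one-\be_a)^\top$ is
symmetric, so $M_a^\top Q=QM_a$. Since $Q\one=2\cdot\one$, we get
$2p(u)=Qv(\rev u)$. It remains to note that $2Q^{-1}=\one\one^\top-2I$ and to apply
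Lemma \ref{lem:dict}(i).

(ii) As $v(\rev u)$ is positive, (i) shows that each coordinate of $p(u)$ is at
most the sum of the other two. Now use $s_\bz(u)=p(u)_2+p(u)_3$.

(iii) The first assertion is clear from \eqref{eq:bilinear}, and the second is
clear if $u$ or $w$ is empty. Otherwise, let $u=u'a$ and let $w$ begin with
$b\ne a$. Write $p'=p(u')$ and let $c$ be the third letter. The coordinates of
$p(u)$ are $p'_a$, $p'_a+p'_b$, and $p'_a+p'_c$, and $p'_c\le p'_a+p'_b$. Hence
$p(u)_b\ge s(u)/4$. Also $v(w)_b\ge s(w)/2$, and we conclude by
\eqref{eq:bilinear}.

(iv) We use the seminorm $\osc(x)=\max_ax_a-\min_ax_a$, following an idea of Avila
and Delecroix \cite{AD}. If $x$ is orthogonal to a positive vector, then
$|x_b|\le\osc(x)$ for all $b$. The difference of two coordinates of $M_a^\top x$
has the form $x_b-x_c$ or $\pm x_b$, so $\osc(M_a^\top x)\le\osc(x)$ for such $x$.

Now let $x$ be a Euclidean unit vector orthogonal to $v(uw)$. If $uw=u_1u_2$, then
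$M_{u_1}^\top x$ is orthogonal to the positive vector $v(u_2)$. By induction,
$\osc(M_u^\top x)\le\osc(x)\le\sqrt2$, and so the coordinates of $M_u^\top x$ are
at most $\sqrt2$ in absolute value. Therefore
$|\langle x,v(u)\rangle|=|\langle M_u^\top x,\one\rangle|\le3\sqrt2<5$.
\end{proof}

Thus the weight is multiplicative, up to constants, on clean factorizations with a
bounded number of factors. We use this repeatedly.

\begin{lem}\label{lem:long}
For $X\ge2$ and $H\ge1$, the number of words of weight at most $X$ that have a run
longer than $H$ is $O(X^\beta H^{1-\beta}\log X)$.
\end{lem}

\begin{proof}
Such a word has a clean factorization $ua^jw$ with $j>H$ and $s(u)s(w)\ll X/j$. By
\eqref{eq:upper}, there are $O((X/j)^\beta\log X)$ pairs $(u,w)$ for each $j$. Sum
over $j>H$.
\end{proof}

The next lemma says that a condition on the direction of $v(w)$ and a congruence
condition give independent savings. The reason is that the first constrains a
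prefix of $w$, while the second constrains a suffix.

\begin{lem}\label{lem:cone}
Let $x\in\ZZ^3\setminus\{0\}$, let $q$ be a positive integer, and let
$A,H,K,X\ge1$. The number of words $w$ with no run longer than $H$ such that
\[
 45HqK<s(w)\le X,\qquad v(w)\in\ZZ x+q\ZZ^3,\qquad \sin\angle(v(w),x)\le A/K
\]
is $O_A\bigl(X^\beta(qK)^{1-\beta}\log 2K\bigr)$.
\end{lem}

\begin{proof}
Among the prefixes of $w$ that split no run, let $w_0$ be the longest one of weight
at most $3K$. Among the suffixes that split no run, let $w_2$ be the longest one of
weight at most $3q$. Both exist because the empty word has weight $3$. If they
covered all the runs of $w$ with at most one exception, then we would have
$s(w)\le3K(2H+3)3q\le45HqK$. Hence there is a clean factorization
\[
 w=w_0\;a^j\;w_1\;b^iw_2,
\]
in which $a^j$ and $b^i$ are runs. By maximality, $s(w_0a^j)>3K$, whence
$j\gg K/s(w_0)$. Likewise $s(b^iw_2)>3q$. Moreover, for an absolute constant $C$,
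\[
 s(b^iw_2)\le \frac{Z}{s(w_1)},\qquad\text{where } Z=\frac{CX}{j\,s(w_0)}.
\]
In particular, $s(w_1)\le Z/q$.

First fix $w_0$, $a$, $j$, $w_1$, and $b$. The vector $v(b^iw_2)$ lies in
$\ZZ M_{w_0a^jw_1}^{-1}x+q\ZZ^3$, which is a union of at most $q$ classes modulo
$q$. Its $b$-th coordinate is at most $Z/s(w_1)$, and the other two are at most
$3q$. So there are $O(Z/s(w_1))$ choices for this vector, and hence for the word
$b^iw_2$. By \eqref{eq:upper}, summing over $b$ and $w_1$ gives
$O(Z^\beta q^{1-\beta})$. Summing next over $a$ and $j\gg K/s(w_0)$ gives
\[
 O\bigl(X^\beta(qK)^{1-\beta}/s(w_0)\bigr).
\]

It remains to sum over $w_0$. By Lemma \ref{lem:weight}(iv), $v(w_0)$ is within
distance $5$ of $\RR\,v(w)$. Since $|v(w_0)|\le3K$, it is within distance $5+3A$ of
the fixed line $\RR x$. Thus there are $O_A(t)$ possible words $w_0$ of weight at
most $t$, and so $\sum1/s(w_0)\ll_A\log2K$.
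\end{proof}

\subsection{Residue classes}

Put $\tau_\bz(n)=1$ for all $n$. Put $\tau_\one(n)=3$ if $n\equiv1\pmod4$,
$\tau_\one(n)=1$ if $n\equiv3\pmod4$, and $\tau_\one(n)=0$ if $n$ is even.

\begin{defn}
For $q$ divisible by $4$, the \emph{local density} modulo $q$ is
\[
 \sigma_{y,q}(n)=\tau_y(n)\prod_{\ell\mid q,\ \ell>2}(1-\ell^{-3})^{-1}
 \prod_{\ell\mid\gcd(n,q),\ \ell>2}(1-\ell^{-2}).
\]
The \emph{singular series} is
\[
 \sigma_y(n)=\frac{7\zeta(3)}8\,\tau_y(n)\prod_{\ell\mid n,\ \ell>2}(1-\ell^{-2}).
\]
\end{defn}

\noindent\textit{Note.} We have $\sigma_{y,m!}\to\sigma_y$ uniformly as
$m\to\infty$. If $q\mid q'$, then the mean of $\sigma_{y,q'}$ on the class
$n\bmod q$ is $\sigma_{y,q}(n)$. Hence $\sigma_y$ has the same mean on this class.

\medskip
Let $G_q$ be the group generated by $M_1$, $M_2$, $M_3$ modulo $q$.

\begin{lem}\label{lem:orbit}
Let $4\mid q$. The proportion of the vectors in the orbit $G_qy$ whose coordinate
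sum is $n\bmod q$ equals $\sigma_{y,q}(n)/q$.
\end{lem}

\begin{proof}
Since $M_a^j=I+j(M_a-I)$, the Chinese remainder theorem shows that $G_q$ is the
product of the groups attached to the prime powers in $q$. So we may work modulo a
prime power $\ell^m$, with $m\ge2$ if $\ell=2$.

Let $\{a,b,c\}=\cA$. The matrices $M_a$ and $M_b$ fix $v_c$, and they act on the
pair $(v_a+v_c,\,v_b+v_c)$ as the two elementary generators of $\mathrm{SL}_2$.
Therefore, for each $t$, the set
\[
 O_c(t)=\{v: v_c=t,\text{ and } v_a+v_c\text{ or }v_b+v_c\text{ is a unit}\}
\]
lies in a single orbit.

\emph{Case 1: $\ell$ is odd.} The set of vectors that are non-zero modulo $\ell$ is
invariant. Each such vector has two coordinates whose sum is a unit, so it lies in
some $O_c(t)$. For $b\ne c$, the sets $O_c(t)$ and $O_b(t')$ meet, since we can
choose $v_a$ so that $v_a+t$ and $v_a+t'$ are units. Hence the orbit of $y$
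consists of all the $\ell^{3m}(1-\ell^{-3})$ vectors that are non-zero modulo
$\ell$. The number of them with sum $n$ is $\ell^{2m}$ if $\ell\nmid n$, and
$\ell^{2m}(1-\ell^{-2})$ if $\ell\mid n$.

\emph{Case 2: $\ell=2$ and $y=\bz$.} Modulo $2$, the vectors $0$ and $\one$ are
fixed. The vectors in the other six classes are exactly those lying in some
$O_c(t)$. Again $O_c(t)$ meets $O_b(t')$: take any $v_a$ if $t+t'$ is odd, and take
$v_a+t$ odd otherwise. So the orbit is the union of these six classes. Three of
them have odd sum, and thus the sum is uniformly distributed.

\emph{Case 3: $\ell=2$ and $y=\one$.} Write $v=2x+\one$, with $x$ taken modulo
$2^{m-1}$. Then $M_a$ replaces $x_a$ by $x_1+x_2+x_3+1$. This preserves the set
$\mathcal X$ of those $x$ with at most one odd coordinate. Now $M_a$ and $M_b$ fix
$x_c$ and act by the elementary generators on $(x_a+x_c+1,\,x_b+x_c+1)$. Define
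$O'_c(t)$ as before, using this pair. Every $x\in\mathcal X$ has two even
coordinates, so it lies in some $O'_c(t)$ with $t$ even. For even $t$ and $t'$, the
sets $O'_c(t)$ and $O'_b(t')$ share the point with $x_a=0$, $x_b=t'$, $x_c=t$.
Hence the orbit is $\mathcal X$. On $\mathcal X$, the sum $x_1+x_2+x_3$ is even
with probability $1/4$, and it is uniform given its parity. The coordinate sum of
$v$ is $2(x_1+x_2+x_3)+3$, which gives the factor $\tau_\one$.
\end{proof}

\begin{prop}\label{prop:AP}
For fixed $q$ divisible by $4$ and fixed $n$, as $X\to\infty$,
\[
 \#\{w:s_y(w)\le X,\ s_y(w)\equiv n\ (\mathrm{mod}\ q)\}
 =\Bigl(\frac{\sigma_{y,q}(n)}q+o(1)\Bigr)c_yX^\beta .
\]
\end{prop}

\begin{proof}
The idea is that changing the length of a long run alters $M_w$ modulo $q$, but
hardly alters $s_y(w)$.

Fix $0<\delta<1$. Consider a product of $m$ independent matrices
$M_1^{j_1}M_2^{j_2}M_3^{j_3}$, where the exponents are independent and uniform
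modulo $q$. Each factor takes the values $I$, $M_1$, $M_2$, $M_3$ with positive
probability. So we can choose $m$ such that the product is within $\delta$ of the
uniform distribution on $G_q$, in total variation. Then choose an integer $J\ge2$
with $(1+q/J)^{3m}\le1+\delta$. A \emph{marker} in a word is a sequence of $3m$
consecutive runs, with letters $1,2,3,\dots,1,2,3$, all of whose lengths lie in
$[J,J+q)$.

We first show that only $o(X^\beta)$ words of weight at most $X$ have no marker.
Fix an integer $D$. Those with fewer than $D$ runs number $O_D(X(\log X)^D)$,
because the product of their run lengths is $O_D(X)$. Let $w$ have no marker and at
least $D$ runs. Just before any one of its first $D$ runs, insert a word
$c\,(1^J2^J3^J)^m\,c'$, where the letters $c$ and $c'$ are chosen to differ from
their neighbours. The new word has exactly one marker, so it determines both $w$
and the place of insertion. Its weight is $O_{m,J}(X)$. By \eqref{eq:upper}, there
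are $O_{m,J}(X^\beta/D)$ such words $w$. As $D$ is arbitrary, the claim follows.

Now call two words with a marker \emph{equivalent} if one is obtained from the
other by changing the run lengths of the leftmost marker within $[J,J+q)$. Such a
change does not affect which runs form markers, so this is an equivalence relation.
In each class, the distribution of $M_w\bmod q$ is within $\delta$ of uniform on
$G_q$. By Lemma \ref{lem:orbit}, the proportion of words in the class with
$s_y(w)\equiv n$ is within $\delta$ of $\sigma_{y,q}(n)/q$.

Finally, $s_y(w)$ is an affine function of each run length, with non-negative
coefficients. So it varies by a factor of at most $1+\delta$ in each class. A class
that contains values on both sides of $X$ has all its values between $X/(1+\delta)$
and $(1+\delta)X$. For large $X$, such classes contain $O(\delta X^\beta)$ words in
all, by Proposition \ref{prop:count}. Letting $\delta\to0$ completes the proof.
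\end{proof}

\section{An asymptotic formula for almost all lengths}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $k=3$, and let $y=\one$ or $y=\bz$. Then, as $N\to\infty$,
\[
 \sum_{n\le N}\bigl|r_y(n)-\beta c_y\,\sigma_y(n)\,n^{\beta-1}\bigr|=o(N^\beta).
\]
\end{thm}

The proof requires some notation and three lemmas. Write $e(x)=e^{2\pi ix}$, and
let $\|\cdot\|$ denote the distance to $\ZZ$ or to $\ZZ^3$ in the maximum norm.
Throughout, $N$ is large, and
\[
 \kappa=1/100,\qquad H=N^\kappa .
\]
A word is \emph{tame} if it has no run longer than $H$. Fix a smooth function
$g:\RR\to[0,1]$ that is supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. Put
\[
 f(n)=g(n/N)\,\#\{w\text{ tame}:s_y(w)=n\},\qquad
 \widehat f(\theta)=\sum_nf(n)e(n\theta).
\]
The \emph{height} of $\theta\in\RR/\ZZ$ is
\[
 \rho(\theta)=\min_{q\ge1}\max(q,\,N\|q\theta\|).
\]
Directly from the definition, for $R\ge1$ and $t\in\RR$,
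\begin{equation}\label{eq:height}
 \meas\{\rho\le R\}\le\frac{2R^2}N,\qquad
 \frac{\rho(\theta)}{1+|t|}\le\rho(\theta+t/N)\le(1+|t|)\rho(\theta).
\end{equation}

We now cut each word in two, using a parameter $V$ with $3<V\le N/4$. For a letter
$a$ and a power of two $T$ with $1\le T\le2H$, put $Y=TV$ and $P=N/Y$, and define
two sets:
\begin{itemize}
\item $\cU$ consists of the tame words $u$ not ending in $a$ such that
$P/8\le s(u)\le32P$;
\item $\cW$ consists of the tame words $w'=a^jw_0$, with first run $a^j$, such that
$s_y(w_0)<V$ and $Y\le s_y(w')<2Y$.
\end{itemize}
Let $w$ be tame with $N/4\le s_y(w)\le2N$. Take the clean factorization $w=uw'$ in
which $w'=a^jw_0$ is as short as possible subject to $s_y(w')\ge V$. Then
$s_y(w')\le(j+1)s_y(w_0)<2HV$, so $w'\in\cW$ for exactly one pair $(a,T)$. Also,
Lemma \ref{lem:weight} gives $s(u)s_y(w')/16\le s_y(w)\le s(u)s_y(w')$, so
$u\in\cU$. Conversely, every word in $\cU\cW$ is tame, and the same rule recovers
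its two factors.

Write $g(x)=\int_\RR\gamma(t)e(tx)\,dt$, where $\gamma$ decays faster than any
power. By \eqref{eq:bilinear},
\begin{equation}\label{eq:split}
 \widehat f(\theta)=\sum_{a,T}\int_\RR\gamma(t)\,F_{a,T}(\theta+t/N)\,dt,
 \qquad
 F_{a,T}(\theta)=\sum_{u\in\cU}\sum_{w'\in\cW}e\bigl(\theta\langle p(u),M_{w'}y\rangle\bigr).
\end{equation}
For each $w_0$ there are $O(Y/s(w_0))$ choices of $j$. So \eqref{eq:upper} gives
\begin{equation}\label{eq:sizes}
 \#\cU\ll P^\beta,\qquad \#\cW\ll TV^\beta,\qquad
 \sum_{a,T}\sup_\theta|F_{a,T}(\theta)|\ll N^\beta .
\end{equation}

For a measurable set $\fm\subseteq\RR/\ZZ$, let
\[
 \Delta(\fm)=\sup_{\theta\in\fm,\ u\in\cU}\ \sum_{u'\in\cU}
 \meas\bigl\{\theta'\in\fm:\|\theta p(u)-\theta'p(u')\|\le1/Y\bigr\}.
\]
The first lemma is a form of the large sieve inequality.

\begin{lem}\label{lem:sieve}
We have $\int_\fm|F_{a,T}|^2\ll T^4V^{\beta+3}P^\beta\Delta(\fm)$.
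\end{lem}

\begin{proof}
Fix a Schwartz function $\Phi\ge0$ on $\RR^3$ with $\Phi\ge1$ on $[0,2]^3$, whose
Fourier transform is supported in $[-1,1]^3$. By Poisson summation,
$\sum_{v\in\ZZ^3}\Phi(v/Y)e(\langle x,v\rangle)$ is $O(Y^3)$, and it vanishes unless
$\|x\|\le1/Y$.

Let $\xi$ have norm $1$ in $L^2(\fm)$. The vectors $M_{w'}y$, for $w'\in\cW$, are
distinct and lie in $[0,2Y]^3$. Hence the Cauchy--Schwarz inequality gives
\begin{align*}
 \Bigl|\int_\fm\xi F_{a,T}\Bigr|^2
 &\le\#\cW\sum_{v\in\ZZ^3}\Phi(v/Y)
   \Bigl|\sum_{u\in\cU}\int_\fm\xi(\theta)\,e(\theta\langle p(u),v\rangle)\,d\theta\Bigr|^2\\
 &\ll\#\cW\cdot Y^3\sum_{u,u'\in\cU}\iint|\xi(\theta)\xi(\theta')|\,d\theta\,d\theta',
\end{align*}
where the double integral is over those $(\theta,\theta')\in\fm^2$ with
$\|\theta p(u)-\theta'p(u')\|\le1/Y$. Since
$2|\xi(\theta)\xi(\theta')|\le|\xi(\theta)|^2+|\xi(\theta')|^2$, the last sum is at
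most $\#\cU\cdot\Delta(\fm)$. The lemma follows from \eqref{eq:sizes} by duality.
\end{proof}

The next two lemmas bound $\Delta(\fm)$ for small and for large heights. In both
proofs, we fix $\theta\in\fm$ and $u\in\cU$, we write $p=p(u)$ and $p'=p(u')$, and
we consider the pairs $(\theta',u')\in\fm\times\cU$ such that
\begin{equation}\label{eq:close}
 \|\theta p-\theta'p'\|\le1/Y .
\end{equation}

\begin{lem}\label{lem:small}
Let $0<R_1\le R_2$, with $R_2\ge1$ and $H^2R_2^3\le10^{-6}N$. Take $V=200R_2^2$ and
$\fm=\{R_1\le\rho\le R_2\}$. Then
\[
 \Delta(\fm)\ll N^{-1}P^\beta R_1^{1-\beta}\log2R_2 .
\]
\end{lem}

\begin{proof}
Let $q$ attain the minimum that defines $\rho(\theta)$, and write
$\theta=c/q+\eta$ with $q|\eta|=\|q\theta\|$. Minimality forces $\gcd(c,q)=1$. Put
$K=\rho(\theta)/q\ge1$. Then $|\eta|\le K/N$, with equality if $K>1$. Write
$\theta'=c'/q'+\eta'$ in the same way.

We have $|\eta p|\le32R_2/(qY)$ and $|\eta'p'|\le32R_2/(q'Y)$. Since $q,q'\le R_2$,
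inequality \eqref{eq:close} gives
\[
 \Bigl\|\frac{cp}q-\frac{c'p'}{q'}\Bigr\|\le\frac{65R_2^2}{qq'Y}<\frac1{qq'} .
\]
So $cp/q$ and $c'p'/q'$ are the same point of $\RR^3/\ZZ^3$. As $p$ and $p'$ are
primitive, comparing orders gives $q'=q$, and then $c'p'\equiv cp\pmod q$. In
particular, $p'\in\ZZ p+q\ZZ^3$, and $p'$ determines $c'$ modulo $q$.

Next, $|\eta p-\eta'p'|<1/2$, so \eqref{eq:close} says that each coordinate of
$\eta p-\eta'p'$ is at most $1/Y$ in absolute value. This has two consequences.
First, for a given $u'$, the number $\eta'$ lies in an interval of length
$O(1/(YP))=O(1/N)$. Second, $\sin\angle(p,p')\ll1/K$. Indeed, this is trivial if
$K=1$, and otherwise $|\eta p|\gg K/Y$.

Now apply the invertible integer matrix of Lemma \ref{lem:weight}(i). We find that
$v(\rev{u'})\in\ZZ v(\rev u)+q\ZZ^3$ and that
$\sin\angle(v(\rev{u'}),v(\rev u))\ll1/K$. Furthermore,
\[
 s(u')\ge\frac P8\ge\frac{N}{3200HR_2^2}>45HR_2\ge45HqK .
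\]
By Lemma \ref{lem:cone}, there are $O(P^\beta(qK)^{1-\beta}\log2K)$ possible words
$u'$. Since $R_1\le qK\le R_2$, the result follows.
\end{proof}

\begin{lem}\label{lem:large}
Let $1\le R_1\le N^{1/3}$. Take $\fm=\{\rho\ge R_1\}$ and $V=AN^{2/3}$, where $A$
is a sufficiently large absolute constant. Then
\[
 \Delta(\fm)\ll N^{-1}P\,(N^{1/3}/R_1)^2 .
\]
\end{lem}

\begin{proof}
Here $1\le P\le N^{1/3}/A$, so $P/Y\le P^2/Y=P^3/N\le A^{-3}$. Choose real
representatives of $\theta$ and $\theta'$, and write $\theta p-\theta'p'=x+\delta$
with $x\in\ZZ^3$ and $|\delta|\le3/Y$. Put $r=p\times p'$ and $t=x\times p'$. Then
\[
 \theta r-t=\delta\times p'=O(P/Y).
\]
The integer $\langle t,p\rangle=-\langle\delta\times p',p\rangle$ is $O(P^2/Y)$,
and so it vanishes if $A$ is large. Thus both $r$ and $t$ lie in the plane lattice
$\ZZ^3\cap p^\perp$. As $p$ is primitive, this lattice has covolume $\asymp P$.

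Take a reduced basis of this lattice, with lengths $\lambda_1,\lambda_2\ge1$, so
that $\lambda_1\lambda_2\asymp P$. Let $r_i$ and $t_i$ be the coordinates of $r$
and $t$ in this basis. Since $|r|\ll P^2$ and $NP/Y=P^2$, we have
\[
 |r_i|\ll P^2/\lambda_i,\qquad N|\theta r_i-t_i|\ll P^2/\lambda_i\qquad(i=1,2).
\]
The lattice $\{(m,N(\theta m-m')):m,m'\in\ZZ\}$ has covolume $N$, and its non-zero
vectors have length at least $R_1$, because $\rho(\theta)\ge R_1$. So it has
$O(1+Z/R_1+Z^2/N)$ points in a square of side $Z$. We take $Z\asymp P^2/\lambda_i$
and use $\lambda_i\ll P\le N^{1/3}$. The number of choices for $r_i$ is then
\[
 \ll1+\frac{P^2}{\lambda_iR_1}+\frac{P^4}{\lambda_i^2N}
 \ll\frac P{\lambda_i}\cdot\frac{N^{1/3}}{R_1}.
\]
Hence there are $O(P(N^{1/3}/R_1)^2)$ choices for $r$. Each determines $p'$ modulo
$\ZZ p$, and $|p'|\ll|p|$. So each gives $O(1)$ choices for $p'$, and hence for
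$u'$.

Finally, suppose that $\theta'$ and $\theta''$ both satisfy \eqref{eq:close} for
the same $u'$. Then $(\theta'-\theta'')p'=x'+\delta'$ with $x'\in\ZZ^3$ and
$|\delta'|\le6/Y$. The integer vector $x'\times p'=-\delta'\times p'$ is $O(P/Y)$,
so it vanishes, and $x'\in\ZZ p'$. Therefore
$\|\theta'-\theta''\|\ll1/(YP)=1/N$.
\end{proof}

Together, these lemmas control all the frequencies of unbounded height. This is the
step that uses the inequality $\beta>7/3$.

\begin{prop}\label{prop:minor}
For $R_0\ge1$,
\[
 \int_{\rho>R_0}|\widehat f|^2\ll N^{2\beta-1}\bigl(R_0^{-1/4}+N^{-1/100}\bigr).
\]
\end{prop}

\begin{proof}
Put $R_*=N^{1/3-2\kappa}$. We cover the domain by the set $\{\rho>R_*\}$ and the
sets $\{R<\rho\le2R\}$, where $R=2^iR_0\le R_*$. On each set we apply Minkowski's
inequality to \eqref{eq:split}, with a suitable value of $V$.

\emph{Case 1: the set $\{R<\rho\le2R\}$.} Let $R_1=R^{1-\kappa}/2$ and
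$R_2=4R^{1+\kappa}$. Then $H^2R_2^3\le64N^{1-3\kappa}$, so Lemma \ref{lem:small}
applies, and we take $V$ and $\fm$ as in that lemma. By \eqref{eq:height}, if
$|t|\le R^\kappa$, then translation by $t/N$ maps our set into $\fm$. Lemmas
\ref{lem:sieve} and \ref{lem:small}, with $P=N/(TV)$, give
\[
 \int_\fm|F_{a,T}|^2\ll T^{4-2\beta}N^{2\beta-1}V^{3-\beta}R_1^{1-\beta}\log2R_2
 \ll T^{4-2\beta}N^{2\beta-1}R^{7-3\beta+\kappa(5-\beta)}\log2R .
\]
By \eqref{eq:beta}, the exponent of $R$ is less than $-0.26$. Also
$\sum_TT^{2-\beta}\ll1$, as $T$ runs over powers of two. So the range
$|t|\le R^\kappa$ contributes $O(N^{\beta-1/2}R^{-1/8})$ to the $L^2$ norm of
$\widehat f$ on our set.

For the remaining range, we have $\int_{|t|>R^\kappa}|\gamma|\ll R^{-2}$. By
\eqref{eq:height} and \eqref{eq:sizes}, its contribution is
$O(N^{\beta-1/2}R^{-1})$. Squaring and summing over $R$ gives
$O(N^{2\beta-1}R_0^{-1/4})$.

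\emph{Case 2: the set $\{\rho>R_*\}$.} Let $R_1=N^{1/3-3\kappa}/2$, and take $V$
and $\fm$ as in Lemma \ref{lem:large}. If $|t|\le N^\kappa$, then translation by
$t/N$ maps our set into $\fm$. Lemmas \ref{lem:sieve} and \ref{lem:large} give
\[
 \int_\fm|F_{a,T}|^2\ll T^4V^{\beta+3}P^{\beta+1}N^{6\kappa-1}
 \ll T^{3-\beta}N^{2\beta-1}N^{7/3-\beta+6\kappa}.
\]
We have $\bigl(\sum_{T\le2H}T^{(3-\beta)/2}\bigr)^2\ll N^\kappa$, and
$7/3-\beta+7\kappa<-1/100$ by \eqref{eq:beta}. So the range $|t|\le N^\kappa$ gives
an acceptable contribution. The remaining range contributes $O(N^{\beta-1})$ to the
$L^2$ norm, by \eqref{eq:sizes} and the decay of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $f_0(n)=\beta c_y\,g(n/N)\,\sigma_y(n)\,n^{\beta-1}$. We shall prove that
\begin{equation}\label{eq:L2}
 \sum_n|f(n)-f_0(n)|^2=\int_{\RR/\ZZ}|\widehat f-\widehat f_0|^2=o(N^{2\beta-1}).
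\end{equation}
Let $\delta>0$, and choose $q_0$ divisible by $4$ such that
$|\sigma_y-\sigma_{y,q_0}|\le\delta$ everywhere. Then fix $R_0\ge q_0$.

Consider first the set $\{\rho\le R_0\}$. Its points have the form
$\theta=c/q+t/N$ with $q\le R_0$ and $|t|\le R_0$. By Proposition \ref{prop:AP} and
the note preceding Lemma \ref{lem:orbit}, the sum of
$r_y(n)-\beta c_y\sigma_y(n)n^{\beta-1}$ over the $n\le X$ in any class modulo $4q$
is $o(X^\beta)$. By Lemma \ref{lem:long}, only $o(N^\beta)$ words with
$s_y(w)\le2N$ are not tame. Partial summation in each class now gives
$\widehat f(\theta)-\widehat f_0(\theta)=o(N^\beta)$, uniformly on this set. Its
measure is $O(R_0^2/N)$, so it contributes $o(N^{2\beta-1})$ to \eqref{eq:L2}.

Now consider the set $\{\rho>R_0\}$. Define $f_1$ in the same way as $f_0$, but
with $\sigma_{y,q_0}$ in place of $\sigma_y$. By Parseval's identity,
$\int|\widehat f_0-\widehat f_1|^2\ll\delta^2N^{2\beta-1}$. The function
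$\sigma_{y,q_0}(n)$ is a linear combination of the characters $e(cn/q_0)$, so
partial summation gives $|\widehat f_1(\theta)|\ll_{q_0}N^{\beta-1}/\|q_0\theta\|$.
On our set, $\|q_0\theta\|>R_0/N$. Hence
$\int_{\rho>R_0}|\widehat f_1|^2\ll_{q_0}N^{2\beta-1}/R_0$.

Combining these bounds with Proposition \ref{prop:minor}, we obtain
\[
 \limsup_{N\to\infty}N^{1-2\beta}\sum_n|f(n)-f_0(n)|^2
 \ll R_0^{-1/4}+\delta^2+O_{q_0}(1/R_0).
\]
Letting first $R_0\to\infty$ and then $\delta\to0$ proves \eqref{eq:L2}.

By \eqref{eq:L2}, the Cauchy--Schwarz inequality, and Lemma \ref{lem:long}, the
terms with $N/2<n\le N$ contribute $o(N^\beta)$ to the sum in the theorem. It
remains to add up these estimates for $N$, $N/2$, $N/4$, and so on.
\end{proof}

We now return to words. The non-zero values of $\sigma_y$ are bounded away from
zero. So, for each $\delta>0$, Theorem \ref{thm:main} shows that the integers $n$
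with $\sigma_y(n)\ne0$ for which the relative error exceeds $\delta$ form a set of
density zero. Letting $\delta$ tend to zero sufficiently slowly gives a single
exceptional set of density zero. With Lemma \ref{lem:dict}, this yields the two
formulas in \eqref{eq:intro}.

\begin{cor}\label{cor:L}
For almost all $n$, the number of ternary epichristoffel words of length $n$
satisfies
\[
 L(n)\sim\frac{21\zeta(3)}8\,\beta c_\bz\;n^{\beta-1}
 \prod_{\ell\mid n,\ \ell>2}\Bigl(1-\frac1{\ell^2}\Bigr).
\]
\end{cor}

\begin{cor}\label{cor:b}
For almost all $n$, the number of ternary central words of length $n$ satisfies
\[
 b_3(n)\sim\frac{7\zeta(3)}{16}\,\beta C_3\,\bigl(2-(-1)^n\bigr)\,n^{\beta-1}
 \prod_{\ell\mid2n+3}\Bigl(1-\frac1{\ell^2}\Bigr),
\]
where $C_3=2^\beta c_\one$ is the constant of Theorem \ref{thm:E}.
\end{cor}

\begin{rem}
The \emph{Rauzy gasket} \cite{AS} is the attractor of the projective maps induced
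by $M_1$, $M_2$, $M_3$ on the simplex $\{x\ge0:|x|=1\}$. Let $v$ be primitive, with
$|v|=n\ge2$, and suppose that $v/n$ lies on the gasket. Then $v=M_av'$, where $v'$
is a primitive vector with $|v'|<n$ that also represents a point of the gasket. By
induction, $v=M_w\be_b$ for some $w$ and $b$. Conversely, all such vectors represent
points of the gasket. Hence $L(n)$ is the number of rational points of denominator
$n$ on the Rauzy gasket, and Corollary \ref{cor:L} counts these points as well.
\end{rem}

\begin{rem}
We do not know whether the exceptional sets in Corollaries \ref{cor:L} and
\ref{cor:b} can be taken to be finite. Nor does our proof of these corollaries
extend to larger alphabets. Over $k$ letters, the estimate in Case 1 of Proposition
\ref{prop:minor} would require $3\beta_k>2k+1$, and by \eqref{eq:beta} this already
fails for $k=4$. For $k\ge4$, Theorem \ref{thm:E} gives only the average order of
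$b_k$.
\end{rem}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AR} P.~Arnoux, G.~Rauzy, Repr\'esentation g\'eom\'etrique de suites de
complexit\'e $2n+1$, \emph{Bull. Soc. Math. France} \textbf{119} (1991), 199--215.

\bibitem{AS} P.~Arnoux, \v S.~Starosta, The Rauzy gasket, in: \emph{Further
Developments in Fractals and Related Fields}, Birkh\"auser, New York, 2013,
pp.~1--23.

\bibitem{AD} A.~Avila, V.~Delecroix, Some monoids of Pisot matrices, in: \emph{New
Trends in One-Dimensional Dynamics}, Springer, 2019.

\bibitem{Bar} A.~Baragar, The exponent for the Markoff--Hurwitz equations,
\emph{Pacific J. Math.} \textbf{182} (1998), 1--21.

\bibitem{BK} J.~Bourgain, A.~Kontorovich, On Zaremba's conjecture, \emph{Ann. of
Math.} \textbf{180} (2014), 137--196.

\bibitem{dLM} A.~de Luca, F.~Mignosi, Some combinatorial properties of Sturmian
words, \emph{Theoret. Comput. Sci.} \textbf{136} (1994), 361--385.

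\bibitem{DJP} X.~Droubay, J.~Justin, G.~Pirillo, Episturmian words and some
constructions of de Luca and Rauzy, \emph{Theoret. Comput. Sci.} \textbf{255}
(2001), 539--553.

\bibitem{FK} D.~Frolenkov, I.D.~Kan, A reinforcement of the Bourgain--Kontorovich's
theorem by elementary methods II, arXiv:1303.3968 (2013).

\bibitem{GMR} A.~Gamburd, M.~Magee, R.~Ronan, An asymptotic formula for integer
points on Markoff--Hurwitz varieties, \emph{Ann. of Math.} \textbf{190} (2019),
751--809, arXiv:1603.06267.

\bibitem{GJP} A.~Glen, J.~Justin, G.~Pirillo, Characterizations of finite and
infinite episturmian words via lexicographic orderings, \emph{European J. Combin.}
\textbf{29} (2008), 45--58.

\bibitem{JP} J.~Justin, G.~Pirillo, Episturmian words and episturmian morphisms,
\emph{Theoret. Comput. Sci.} \textbf{276} (2002), 281--313.

\bibitem{KTT} A.~Krishnamoorthy, R.~Thamburaj, D.G.~Thomas, On a generalization of
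the Christoffel tree: epichristoffel trees, arXiv:2507.15313 (2025).

\bibitem{Mig} F.~Mignosi, On the number of factors of Sturmian words,
\emph{Theoret. Comput. Sci.} \textbf{82} (1991), 71--84.

\bibitem{MZ} F.~Mignosi, L.Q.~Zamboni, On the number of Arnoux--Rauzy words,
\emph{Acta Arith.} \textbf{101} (2002), 121--129.

\bibitem{Paq} G.~Paquin, On a generalization of Christoffel words: epichristoffel
words, \emph{Theoret. Comput. Sci.} \textbf{410} (2009), 3782--3791,
arXiv:0805.4174.

\end{thebibliography}
\end{document}
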